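\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\sv}{\langle\sigma v\rangle}
\newcommand{\cms}{\ {\rm cm^3\,s^{-1}}}

\title{Leptophilic Dirac gaugino dark matter:\\ a bound on annihilation and a symmetry that removes it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We relate the leptonic annihilation of a pure Dirac gaugino to its one--loop scattering off nuclei, allowing for unequal slepton masses and arbitrary flavor mixing. Left-- and right--handed sleptons enter the scattering amplitude with opposite signs. Even so, a positive spectral representation of the loops bounds the annihilation cross section by that amplitude, with a constant that is optimal to about 10\%. For a bino above 100 GeV whose slepton mass matrices obey $M_L^2\ge M_R^2$, and whose sleptons are at least 10 GeV heavier, the LZ limit gives $\sv\lesssim 8\times10^{-27}\cms$ at every mass. This is five times below the thermal value and two orders of magnitude below the value needed for the positron excess. We then show that the photon form factors of a gaugino with vector--like lepton charges are forbidden by a charge conjugation symmetry. The Dirac fermion of a massive $L_\mu-L_\tau$ vector multiplet is of this kind. If the slepton masses agree to about 2\%, it can be a thermal relic at 500 GeV and above, with unsuppressed annihilation to leptons today and a recoil rate below the LZ limit.
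\end{abstract}

\section{Introduction}

Supersymmetric models with a continuous R symmetry contain Dirac gauginos \cite{FNW,KPW}. The lightest of them is a dark matter (DM) candidate which annihilates in the $s$--wave into massless fermions, and these are leptons if the squarks are heavy. Harnik and Kribs \cite{HK} and Chun, Park and Scopel \cite{CPS} applied this property to the PAMELA positron excess \cite{PAMELA}. Ref.~\cite{CPS} concluded that a Dirac bino below about 500 GeV needs at most a moderate boost factor. It attributed the direct detection signal to the Higgsino fraction, so that a pure bino appeared to be unconstrained by nuclear recoils. A thermal Dirac bino was later found possible up to 380 GeV \cite{BHK}.

It is now well known that a lepton--scalar loop gives Dirac DM a charge radius and a magnetic moment \cite{KMS,BB,IW}. Their effects have been studied for one mediator multiplet or one mixed pair, where they severely constrain thermal DM at the weak scale \cite{IW,KOO,IRT,BGPV}. The known ways out include coannihilation, masses below 10 GeV \cite{AOS}, and a Majorana splitting, which gives up the Dirac nature of the DM today \cite{BHK,Hsieh}.

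Two things prevent us from applying these limits directly to a gaugino. First, there are six charged sleptons, and an R symmetry permits large mixing between their flavors \cite{KPW}. Second, the two slepton chiralities contribute with opposite signs, so a limit on each loop is not a limit on their sum. Couplings to both the DM field and its conjugate, which cause this sign, also occur in the generalised scotogenic model \cite{HHMS}.

In this paper we obtain two results. The first is a pair of inequalities, Eqs.~(\ref{main}) and (\ref{maindip}), which bound the annihilation cross section by the coherent scattering amplitude and by the magnetic moment. For a bino of mass $m_\chi$ they hold for all slepton mass matrices with $M_L^2-m_\chi^2\ge r\,(M_R^2-m_\chi^2)$ and $r>1/4$, and the number $1/4$ cannot be lowered. They differ from the bounds of Ref.~\cite{FK}, which use the dipole moments of the leptons and concern left--right mixing, absent here. The second result is a Dirac gaugino whose loops cancel by a symmetry. That an axial lepton current does not couple to the photon at one loop is known for contact operators and vector mediators \cite{KNSZ,DKP}. We show that supersymmetry and the R symmetry produce this structure from scalar exchange when the gauge charges are vector--like and the sleptons are degenerate. To our knowledge neither the inequalities nor this candidate have appeared before.

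Section 2 gives the couplings and our assumptions. In Section 3 we compute the annihilation and scattering rates and derive the inequalities. Section 4 applies them to the bino and presents the $L_\mu-L_\tau$ gaugino. We conclude in Section 5.

\section{The R--symmetric lepton sector and gaugino couplings}

Let $\chi$ be the Dirac gaugino of a $U(1)$ with coupling $g$, under which the left-- and right--handed leptons have charges $Y_L$ and $Y_R$. Up to phases of the scalars, its interactions are \cite{CPS}
\begin{equation}\label{lag}
{\cal L}=\sqrt2\,g\sum_i\left[Y_R\,\bar l_iP_L\chi\,\tilde l_{Ri}
+Y_L\left(\bar l_iP_R\chi^c\,\tilde l_{Li}+\bar\nu_iP_R\chi^c\,\tilde\nu_i\right)\right]+{\rm h.c.},
\end{equation}
where $i$ labels the charged lepton mass eigenstates. The bino has $g=g'$, $Y_R^2=1$ and $Y_L^2=1/4$. The R symmetry forbids left--right mixing, so the charged sleptons are described by two Hermitian matrices,
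\begin{equation}
X_R=M_R^2/m_\chi^2\,,\qquad X_L=M_L^2/m_\chi^2\,.
\end{equation}
They need not be diagonal or commute with each other.

Note that $\tilde l_R$ couples to $\chi$ and $\tilde l_L$ to $\chi^c$. The scalars in the superfields $L$ and $E^c$ have equal R charge and opposite electric charge. A gaugino therefore fluctuates into a negative slepton in one sector and a positive slepton in the other.

We work in the pure gaugino limit, with the squarks and Higgsinos decoupled, and assume that equal numbers of $\chi$ and $\bar\chi$ make up all of the DM. Annihilation is computed at tree level and scattering at one loop. We also take every charged slepton mass $M$ to satisfy
\begin{equation}\label{gap}
M-m_\chi\gg m_\tau\,.
\end{equation}
A gap of 10 GeV is enough for an accuracy of a few per cent. For $m_\chi\ge100$ GeV, smaller gaps lie inside the coannihilation region.

\section{Indirect and direct signals of a pure Dirac gaugino}

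\subsection{Annihilation to leptons}

One scalar of mass $M$ with Yukawa coupling $y$ gives $\sv=y^4m_\chi^2/[32\pi(M^2+m_\chi^2)^2]$ for $\chi\bar\chi$ at rest \cite{CPS,IW}. With flavor mixing, the amplitude for $l_i\bar l_j$ is proportional to the $ij$ element of the propagator matrix. The two lepton chiralities do not interfere. Summing over $j$, we have
\begin{equation}\label{ann}
\sv_i=\frac{g^4}{8\pi m_\chi^2}\left[Y_R^4\,a(X_R)^2+Y_L^4\,a(X_L)^2\right]_{ii},
\qquad a(x)=\frac1{x+1}\,.
\end{equation}
We write $\sv_{l\bar l}=\sum_i\sv_i$. Sneutrino exchange gives a neutrino channel of the same form as the $Y_L^4$ term.

\subsection{Direct detection through photon exchange}

Consider one lepton of mass $m_i$ and one right--handed slepton with coupling $y$. Until Eq.~(\ref{spec}) we use units with $m_\chi=1$, so that $M^2=x$. Let $Q$ be the momentum transfer and let $s$ be the total Feynman parameter of the lepton lines. Define $z=1-s$ and
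\begin{equation}
\Delta=z(x-s)+s\,m_i^2\,,\qquad \delta_1=s^2t(1-t)Q^2\,,\qquad \delta_2=z^2t(1-t)Q^2\,.
\end{equation}
The diagrams with the photon on the lepton and on the slepton give the Dirac and Pauli form factors
\begin{align}
F_1&=N\int_0^1\! ds\,dt\,\bigg\{-s\left[\ln\Big(1+\frac{\delta_1}{\Delta}\Big)
+\frac{\delta_1}{\Delta+\delta_1}\Big(1+\frac{z^2+m_i^2}{\Delta}\Big)\right]\nonumber\\
&\hspace{3.2cm}+z\left[\ln\Big(1+\frac{\delta_2}{\Delta}\Big)+\frac{2zs\,\delta_2}{\Delta(\Delta+\delta_2)}\right]\bigg\}\,,\label{F1}\\
F_2&=N\int_0^1\! ds\,dt\;2zs\left[\frac{s}{\Delta+\delta_1}+\frac{z}{\Delta+\delta_2}\right],
\end{align}
with $N=-y^2/32\pi^2$. We have used the Ward identity $F_1(0)=0$ to remove the $Q$--independent terms. Scattering depends on the two combinations
\begin{equation}
F_2=2N\,d(x)\,,\qquad F_1-\tfrac14Q^2F_2=-\tfrac13NQ^2\,c_i(x)\,.
\end{equation}

Under the condition (\ref{gap}) one may set $m_i=Q=0$ in $F_2$, which gives
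\begin{equation}\label{d}
d(x)=\int_0^1\frac{s\,ds}{x-s}=x\ln\frac{x}{x-1}-1\,.
\end{equation}
For $c_i$ we expand Eq.~(\ref{F1}) to first order in $Q^2$ and use $s^3/z=1/z-(1+s+s^2)$. The result is
\begin{equation}\label{c1}
2c_i=I+\int_0^1ds\left[\frac{3s-z^2-2(1+s+s^2)}{x-s}+\frac{s^3-2sz^2}{(x-s)^2}\right].
\end{equation}
Here $I$ comes from the term $2/[z(x-s)]$, for which the expansion fails near $z=0$.

To evaluate $I$, split the range at $z_0\ll\min(1,x-1)$ with $z_0(x-1)\gg m_i^2,Q^2$. The region $z>z_0$ gives $2(x-1)^{-1}\ln[(x-1)/(xz_0)]$. For $z<z_0$ we put $s=1$ and $\Delta=z(x-1)+m_i^2$ in the first bracket of Eq.~(\ref{F1}), leaving out the regular $z^2$ term. That bracket then integrates to
\[
\frac{\delta_1}{x-1}\left[2\ln\frac{z_0(x-1)}{m_i^2+\delta_1}+1\right].
\]
Applying $6Q^{-2}\int dt$ and adding the two regions, we find
\begin{equation}\label{kappa}
I=\frac1{x-1}\left[2\ln\frac{(x-1)^2}{x\kappa_i^2}+1\right],\quad
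\ln\kappa_i^2=6\!\int_0^1\!dt\,t(1-t)\ln\!\left[m_i^2+t(1-t)Q^2\right].
\end{equation}
Concavity of the logarithm gives $m_i^2\le\kappa_i^2\le m_i^2+Q^2/5$. Integrating the last term of Eq.~(\ref{c1}) by parts, we obtain
\begin{equation}\label{c}
c_i(x)=\frac1{x-1}\left[\ln\frac{(x-1)^2}{x\kappa_i^2}+1\right]-\int_0^1ds\,\frac{5s+1}{2(x-s)}\,.
\end{equation}
At $Q=0$, Eqs.~(\ref{d}) and (\ref{c}) agree with the light--lepton limit of Eqs.~(11), (12) and (21) of Ref.~\cite{IW}.

The key observation is that $c_i$, like $d$, is a sum of propagators with positive weight. Define $\eta_i$ by $\ln\eta_i^{-2}=1+\ln\kappa_i^{-2}$. Then
\begin{equation}\label{spec}
c_i(x)=\int_{-\infty}^{1-\eta_i}\frac{\rho(s)\,ds}{x-s}\,,\qquad
\rho(s)=\begin{cases}\dfrac1{1-s}\,,& s<0\,,\\[3mm] \dfrac2{1-s}-\dfrac{5s+1}2\,,&0<s<1\,.\end{cases}
\end{equation}
This follows from the two integrals
\[
\int_{-\infty}^0\frac{ds}{(1-s)(x-s)}=\frac{\ln x}{x-1}\,,\qquad
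\int_0^{1-\eta}\frac{ds}{(1-s)(x-s)}=\frac1{x-1}\ln\frac{x-1+\eta}{x\,\eta}\,.
\]
They show that (\ref{spec}) and (\ref{c}) differ by at most $\eta_i[3/(x-1)+2/(x-1)^2]$, a term which is negligible under (\ref{gap}). For $m_\chi\ge100$ GeV and a 10 GeV gap it is below 3\% for the $\tau$, and it is far smaller for the other leptons. We use the form (\ref{spec}) from now on. The weight is positive because $2/(1-s)\ge2+2s$ for $0<s<1$.

We now sum over sleptons. The vector and tensor bilinears change sign under $\chi\to\chi^c$, so the left--handed loops are subtracted. The coherent amplitude per proton and the magnetic moment are, up to overall signs,
\begin{align}
f_p&=\frac{\alpha g^2}{12\pi m_\chi^2}\left(Y_R^2G_R-Y_L^2G_L\right), & G_{R,L}&=\sum_i\left[c_i(X_{R,L})\right]_{ii}\,,\label{fp}\\
\mu_\chi&=\frac{e\,g^2}{16\pi^2m_\chi}\left(Y_R^2H_R-Y_L^2H_L\right), & H_{R,L}&={\rm Tr}\,d(X_{R,L})\,.\label{mu}
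\end{align}
The cross section on a nucleus of charge $Z$, mass $m_A$ and form factor $F$ is \cite{IW,AOS}
\begin{equation}\label{rate}
\frac{d\sigma}{dE_R}=\frac{m_AZ^2F^2}{2\pi v^2}\left[f_p^2+\frac{e^2\mu_\chi^2}{Q^2}\left(v^2-v_{\rm min}^2\right)\right]+\dots\,,
\end{equation}
where $Q^2=2m_AE_R$ and $v_{\rm min}$ is the smallest speed that can produce the recoil energy $E_R$. The dots stand for the anapole and nuclear magnetic terms, which are non--negative.

The other one--loop exchanges cannot appreciably lower this rate. For massless leptons the $Z$ couples to a charge conserved throughout the loop, so its vertex vanishes at $Q=0$ by the same Ward identity. The remainder \cite{IW} is of relative order $G_Fm_\tau^2/e^2\lesssim10^{-3}$. Higgs exchange interferes with $f_p$ with opposite signs for $\chi$ and $\bar\chi$, so it only adds to the total.

\subsection{Bounds on the annihilation cross section}

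We first compare each loop with the annihilation amplitude. For $x>1$,
\begin{equation}\label{elem}
\frac1{x-s}\ge\frac{4(1+s)}{(x+1)^2}\quad(0\le s\le1)\,,\qquad
\frac1{x-s}\ge\frac{4}{(1-s)(x+1)^2}\quad(s\le0)\,.
\end{equation}
The first inequality is $(x-1-2s)^2\ge0$. The second follows from $(x+1)^2\ge4x$ and $(x+1)^2\ge4$. We insert them in Eqs.~(\ref{d}) and (\ref{spec}) and use
\[
\int_0^1\! s(1+s)\,ds=\frac56\,,\quad \int_{-\infty}^0\frac{\rho\,ds}{1-s}=1\,,\quad
\int_0^{1-\eta}\!(1+s)\rho\,ds\ge4\ln\frac1\eta-2-\frac{17}6\,.
\]
This gives
\begin{equation}\label{scalar}
c_i(x)\ge8\,w_i\,a(x)^2\,,\qquad d(x)\ge\frac{10}3\,a(x)^2\,,\qquad
w_i\equiv\ln\frac{m_\chi^2}{\kappa_i^2}-\frac{11}{12}\,.
\end{equation}
These inequalities hold for each eigenvalue of $X_R$ and $X_L$. They therefore hold as matrix inequalities, and in particular for the diagonal elements in the lepton mass basis.

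Next we limit the cancellation. Suppose that, as Hermitian matrices,
\begin{equation}\label{hyp}
M_L^2-m_\chi^2\ \ge\ r\,(M_R^2-m_\chi^2)\qquad\text{for some }0<r\le1\,.
\end{equation}
For every $s\le1$ we then have $X_L-s=(X_L-1)+(1-s)\ge r(X_R-s)>0$. Inversion reverses the order of positive matrices, whether or not they commute, so $(X_L-s)^{-1}\le r^{-1}(X_R-s)^{-1}$. Integrating the diagonal elements with the positive weights of Eqs.~(\ref{d}) and (\ref{spec}) yields
\begin{equation}\label{GL}
G_L\le G_R/r\,,\qquad H_L\le H_R/r\,.
\end{equation}

Now let $r>Y_L^2/Y_R^2$. Eqs.~(\ref{ann}), (\ref{fp}), (\ref{scalar}) and (\ref{GL}) imply
\[
\sum_iw_i\sv_i\le\frac{g^4}{64\pi m_\chi^2}\Big(Y_R^4+\frac{Y_L^4}r\Big)G_R\,,\qquad
|f_p|\ge\frac{\alpha g^2}{12\pi m_\chi^2}\Big(Y_R^2-\frac{Y_L^2}r\Big)G_R\,.
\]
Eliminating $G_R$, we arrive at our main inequality,
\begin{equation}\label{main}
\boxed{\ \sum_iw_i\,\sv_i\ \le\ \frac{3g^2}{16\alpha}\,K\,|f_p|\,,\qquad K=\frac{rY_R^4+Y_L^4}{rY_R^2-Y_L^2}\ }
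\end{equation}
which holds at each recoil energy. The slepton masses and mixing angles enter it only through $r$. The same steps applied to $H_{R,L}$ give
\begin{equation}\label{maindip}
\sv_{l\bar l}\ \le\ \frac{3\pi g^2}{5e\,m_\chi}\,K\,|\mu_\chi|\,.
\end{equation}

The constants can hardly be improved. Take $X_L=X_R$, so that $r=1$ and Eq.~(\ref{GL}) is saturated. If all eigenvalues equal 3, Eq.~(\ref{c}) gives $c_i=(w_i+0.72)/2$, against $w_i/2$ in Eq.~(\ref{scalar}). The two sides of Eq.~(\ref{main}) then agree to about 10\% or better for $m_\chi\ge100$ GeV. If all eigenvalues equal $7/3$, then $d=0.306$ against $0.300$, and Eq.~(\ref{maindip}) is saturated to 2\%.

The restriction on $r$ is also needed. For $X_R=x$ and $X_L=1+r(x-1)$, both $G_L/G_R$ and $H_L/H_R$ tend to $1/r$ at large $x$. If $r<Y_L^2/Y_R^2$, the brackets in Eqs.~(\ref{fp}) and (\ref{mu}) are then negative, and they become positive as $X_L$ is raised. Each passes through zero at a point which obeys (\ref{hyp}) and has $\sv_{l\bar l}>0$.

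\section{Analysis}

In Section 4.1 we turn the LZ limit into a constraint on $f_p$. We apply it to the bino in Section 4.2, and to a gaugino with vector--like charges in Section 4.3. All numbers follow by substitution in the formulas above.

\subsection{The constraint from xenon}

The first term of Eq.~(\ref{rate}) has the form of standard spin--independent scattering with the cross section per nucleon
\begin{equation}\label{sigma}
\sigma_{\rm SI}=\frac{\mu_n^2}{\pi}\Big(\frac ZA\Big)^2f_p^2\,,
\end{equation}
where $\mu_n\simeq0.93$ GeV is the reduced mass and $Z/A=0.411$ for xenon. The LZ limit \cite{LZ} for heavy DM is about $3\times10^{-47}\,{\rm cm^2}\,(m_\chi/{\rm TeV})$ \cite{BMU}. To exclude models we use the weaker value $5\times10^{-47}\,{\rm cm^2}\,(m_\chi/{\rm TeV})$ for $m_\chi\ge100$ GeV, which allows for the flattening of the curve at low mass. It corresponds to
\begin{equation}\label{flim}
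f_{\rm lim}=1.67\times10^{-9}\ {\rm GeV^{-2}}\,(m_\chi/{\rm TeV})^{1/2}\,.
\end{equation}
If $|f_p|>f_{\rm lim}$ throughout the search window, the recoil spectrum lies everywhere above an excluded one. This comparison needs no model of the detector. It assumes the halo and nuclear form factor used by LZ.

The window lies within $Q\le0.15$ GeV, where $\kappa_e<0.07$ GeV, $\kappa_\mu<0.13$ GeV and $\kappa_\tau<1.8$ GeV. We evaluate the weights $w_i$ at these largest values, so that Eq.~(\ref{main}) holds over the whole window.

\subsection{The Dirac bino}

With $g'^2=0.128$, Eqs.~(\ref{main}) and (\ref{flim}) require
\begin{equation}\label{bino}
\sum_iw_i\sv_i\le6.4\times10^{-26}\cms\;K\left(\frac{m_\chi}{\rm TeV}\right)^{1/2},\qquad K=\frac{r+1/16}{r-1/4}\,.
\end{equation}
For $M_L^2\ge M_R^2$, which includes both slepton spectra considered in Ref.~\cite{CPS}, we have $K=17/12$. Independently of direct detection, $a(x)\le1/2$ gives
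\begin{equation}\label{kin}
\sv_{l\bar l}\le\frac{51\,g'^4}{512\pi m_\chi^2}=6.1\times10^{-27}\cms\left(\frac{\rm TeV}{m_\chi}\right)^2 .
\end{equation}
The two limits are compared in Table 1. The first rises with the mass and the second falls, and they cross near 900 GeV.

\begin{table}[h]
\centering
\begin{tabular}{c|c|ccc}
$m_\chi$ (GeV) & $w_\tau$ & any flavors & equal flavors & Eq.~(\ref{kin})\\ \hline
100 & 7.1 & 4.0 & 2.6 & 610\\
200 & 8.5 & 4.8 & 3.3 & 150\\
465 & 10.2 & 6.1 & 4.4 & 28\\
900 & 11.5 & 7.5 & 5.6 & 7.5
\end{tabular}
\caption{Upper limits on $\sv_{l\bar l}$ for a Dirac bino, in units of $10^{-27}\cms$. The third and fourth columns follow from Eq.~(\ref{bino}) with $M_L^2\ge M_R^2$, for arbitrary and for equal branching ratios.}
\end{table}

Neutrinos change this little. The $D$--terms lower the sneutrino squared masses by at most $m_W^2$ relative to $M_L^2$, and the sneutrinos are heavier than $\chi$. Hence each sneutrino propagator $a$ exceeds that of its charged partner by at most a factor $\omega=1+m_W^2/2m_\chi^2$. The total cross section then obeys $w_\tau\sv\le3g'^2K|f_p|/16\alpha$, with $Y_L^4$ replaced by $(1+\omega^2)Y_L^4$ in $K$. For $r=1$ this raises $K$ by 10\% at 100 GeV and by 6\% at 900 GeV. Eq.~(\ref{kin}) also rises by 6\%. We conclude that
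\begin{equation}\label{ceiling}
\sv\lesssim8\times10^{-27}\cms\qquad\text{for all }m_\chi\ge100\ {\rm GeV}\text{ and }M_L^2\ge M_R^2\,.
\end{equation}

The positron fit of Ref.~\cite{CPS} uses $\sv_{l\bar l}=1.4\times10^{-24}\cms$ at 465 GeV, with equal flavors. By Table 1 it now requires a boost factor above 300.\footnote{Ref.~\cite{CPS} quotes a boost factor of about 3 at this point. We could not reproduce that number even without direct detection. Its Eq.~(3.2) agrees with our Eq.~(\ref{ann}) and gives at least 50.}

Standard freeze--out of Dirac DM without coannihilation needs $\sv\simeq4.4\times10^{-26}\cms$ \cite{IW}, which Eq.~(\ref{ceiling}) rules out. The exclusion extends to much lighter left--handed sleptons. Because $a\le1/2$, the thermal value can be reached only for $m_\chi\lesssim380$ GeV, in agreement with Ref.~\cite{BHK}. For $r=1/3$ we have $K\le6.1$ including neutrinos, so $\sv\le2.5\times10^{-26}\cms$ between 100 and 380 GeV. This part of the thermal window is thus closed for all mass matrices with $r\ge1/3$.

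If Higgsinos or squarks are not fully decoupled, their contact interactions could be tuned against $f_p$. They cannot cancel the second term of Eq.~(\ref{rate}), which has a different dependence on the DM spin. For $r=1$, Eq.~(\ref{maindip}) reads
\begin{equation}
\sv_{l\bar l}\le3.9\times10^{-27}\cms\left(\frac{|\mu_\chi|}{10^{-9}\mu_B}\right)\left(\frac{\rm TeV}{m_\chi}\right),
\end{equation}
where $\mu_B$ is the Bohr magneton. This remains valid as long as chargino loops contribute little to $\mu_\chi$.

The dipole bound also holds under a different hypothesis, which makes no use of (\ref{hyp}). Suppose only that the lightest charged slepton is right--handed. Since $d$ is decreasing, $H_L\le3\,d(x_{\rm min})\le3H_R$. Eq.~(\ref{maindip}) follows with $r=1/3$, that is, $K=19/4$. In this case the magnetic moment cannot vanish, because $Y_R^2/Y_L^2=4$ exceeds the number of families.

\subsection{The case of vector--like lepton charges}

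Eq.~(\ref{main}) gives no bound when $Y_R^2=Y_L^2$. The lepton Yukawa couplings fix $|Y_R-Y_L|$ to be the charge of the Higgs field. The bino is thus constrained by the same Higgs charge that causes its Higgsino mixing, and a $U(1)$ under which the Higgs is neutral removes both effects.

A leptophilic and anomaly--free choice is $L_\mu-L_\tau$ \cite{HJLV}. It has been used for Dirac DM carrying the new charge \cite{BK} and for a gaugino--Higgsino mixture annihilating on a resonance \cite{DM}. Here we add to the R--symmetric model only a vector superfield $V$ and a Stueckelberg chiral superfield $S$ of zero R charge, with the K\"ahler potential $(m_VV+S+S^\dagger)^2$ \cite{KN}. The gaugino and the fermion in $S$ have opposite R charges and form a Dirac fermion $\chi$, with $m_\chi=m_{Z'}$ at tree level. Majorana masses are forbidden. The action of $V$ and $S$ is quadratic, so there is no $\bar\chi\chi Z'$ vertex. The only interactions of $\chi$ are those of Eq.~(\ref{lag}), with $Y_L^2=Y_R^2=1$ and $i=\mu,\tau$. We assume that $\chi$ is the lightest R--charged state.

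Let the sleptons have a common soft mass $M$, and switch off the weak interactions. Denote the charged lepton and neutrino superfields by $E_i$, $E_i^c$ and $N_i$. The action, including the lepton masses $m_iE_iE_i^c$, is then invariant under
\begin{equation}\label{C}
E_i\leftrightarrow E_i^c\,,\qquad N_\mu\leftrightarrow N_\tau\,,\qquad (V,\,S,\,V_\gamma)\to-(V,\,S,\,V_\gamma)\,,
\end{equation}
together with charge conjugation of the quarks. Unlike the usual conjugation of a Dirac fermion, this transformation commutes with the R symmetry. It sends $\chi$ to $-\chi$, and not to $\chi^c$. The electromagnetic current is odd, so
\begin{equation}\label{furry}
\langle\chi(p')|J_{\rm em}^\mu|\chi(p)\rangle=0\,.
\end{equation}
The charge radius, the dipole moments and the anapole all vanish. This holds at any momentum transfer and to all orders in $e$, $g$ and the lepton masses.

The weak interactions do not restore a sizable signal at one loop. We saw that the $Z$ vertex is suppressed by $m_\tau^2$. The Higgs couples to the sleptons through $D$--terms linear in weak isospin and hypercharge. The loop weights the degenerate scalars in $N_i$, $E_i$ and $E_i^c$ equally, and both charges sum to zero over these fields. Thus the Higgs vertex also vanishes, up to lepton masses and slepton splittings.

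Annihilation is unaffected, since the six channels add:
\begin{equation}\label{annX}
\sv=\frac{3g^4}{4\pi}\,\frac{m_\chi^2}{(M^2+m_\chi^2)^2}\,.
\end{equation}
It is shared equally among $\mu^+\mu^-$, $\tau^+\tau^-$ and neutrinos.

The degeneracy will not be exact. Suppose that for each flavor
\begin{equation}
\frac1{1+\epsilon}\le\frac{M_L^2-m_\chi^2}{M_R^2-m_\chi^2}\le1+\epsilon\,.
\end{equation}
Applying Eq.~(\ref{GL}) in both directions, with $r=1/(1+\epsilon)$, gives
\begin{equation}\label{eps}
|f_p|\le\epsilon\,\frac{\alpha g^2}{12\pi m_\chi^2}\,G_R\,,\qquad
|\mu_\chi|\le\epsilon\,\frac{e\,g^2}{16\pi^2m_\chi}\,H_R\,.
\end{equation}

As an example take $m_\chi=500$ GeV and $M=650$ GeV, where coannihilation is unimportant. Eq.~(\ref{annX}) gives the thermal value for $g=0.41$. With $x=1.69$ we find $c_\mu\le22.4$, $c_\tau\simeq14.2$ and $d=0.514$, so that
\begin{equation}\label{bench}
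\sigma_{\rm SI}\le4.2\times10^{-48}\ {\rm cm^2}\left(\frac{\epsilon}{0.1}\right)^2,\qquad
|\mu_\chi|\le2.3\times10^{-10}\mu_B\left(\frac{\epsilon}{0.1}\right).
\end{equation}
At these values the dipole term of Eq.~(\ref{rate}) is about 0.7 times the first term for $v=10^{-3}$ and $Q=50$ MeV, and the anapole term is velocity suppressed. The LZ limit at this mass is $1.5\times10^{-47}\ {\rm cm^2}$. It therefore allows $\epsilon=0.1$, which corresponds to $|M_L^2-M_R^2|\lesssim1.5\times10^4\ {\rm GeV^2}$, a mass difference of about 2\%. If both sets of scalars coupled to $\chi$, as in the usual lepton portal, the loops would add. The same annihilation rate would then give $\sigma_{\rm SI}=1.7\times10^{-45}\ {\rm cm^2}$, which is 400 times larger and excluded.

Heavier masses are safer. At fixed $M/m_\chi$ the thermal coupling scales as $g^2\propto m_\chi$, with $g=0.58$ at 1 TeV. The bound (\ref{eps}) on $\mu_\chi$ stays constant and the bound on $f_p$ falls, while the experimental limit weakens. In our example $m_{Z'}/g=1.2$ TeV, which satisfies the neutrino trident bound \cite{AGPY}, and this ratio grows with $m_\chi$.

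Finally we estimate how much the electroweak interactions break (\ref{C}). The $D$--terms contribute at most $m_W^2/2\simeq3\times10^3\ {\rm GeV^2}$ to $|M_L^2-M_R^2|$. A Dirac wino of mass $M_2$ adds the finite amount $(3\alpha_2/4\pi)M_2^2\ln(m_\phi^2/M_2^2)$, where $m_\phi$ is the mass of its scalar partner \cite{FNW}. This is $0.011\,M_2^2$ for $m_\phi=2M_2$. A bino of similar mass gives a smaller term of the opposite sign. These splittings keep $\epsilon\lesssim0.1$ for $M_2\lesssim1$ TeV. We have not computed the two--loop weak corrections to the form factors, which we expect to act like $\epsilon\sim\alpha_2/\pi\simeq0.01$. The common soft mass remains an assumption about supersymmetry breaking, and a complete model must also include its running from the messenger scale.

\section{Conclusions}

We have shown that the annihilation of a Dirac gaugino to leptons is bounded by its scattering off nuclei, even with no Higgsino component. The bound allows for arbitrary flavor mixing and for the destructive interference of the two slepton chiralities. Its constant is nearly optimal and its threshold in $r$ is exact. For a pure bino above 100 GeV with $M_L^2\ge M_R^2$, it gives $\sv\lesssim8\times10^{-27}\cms$. This excludes the explanation of the positron excess with a moderate boost factor, as well as standard freeze--out without coannihilation. We do not exclude a bino with much lighter left--handed sleptons, where tuned cancellations occur, or with sleptons within a few GeV of its mass.

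A leptophilic Dirac gaugino nevertheless remains viable. For vector--like lepton charges, its photon form factors are forbidden by a charge conjugation which commutes with the R symmetry. The fermion of a massive $L_\mu-L_\tau$ vector multiplet can then be a thermal relic at 500 GeV and above, beyond the mass range of the bino, without coannihilation, resonances or a Majorana splitting. We do not propose it as a fit to the positron excess. It predicts a $Z'$ at the DM mass, nearly degenerate smuons and staus of both chiralities, and thermal--strength annihilation today into muons, taus and neutrinos in equal parts.

\end{document}
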